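% Claude. Autonomous unpublished manuscript
\input amstex.tex
\documentstyle{amsppt}
\NoRunningHeads
\magnification=\magstep1
\topmatter
\title The Klein--Mukai Surface and an Orbit of 24 Points
\endtitle
\abstract
We give a short proof, by counting fixed points, of Oguiso and Zhang's
characterization of the Klein--Mukai K3 surface.
\endabstract
\endtopmatter
\document

\head Introduction \endhead

Let $G := L_2(7) = PSL(2,\bold F_7)$ be the simple group of order $168$.
We shall use two of its elements, which act on $\bold P^1(\bold F_7)$ by
$$\alpha : x \mapsto x+1, \qquad \beta : x \mapsto 2x.$$
The group $P := \langle\alpha\rangle$ has order $7$ and is normalized by
$\beta$, which has order $3$. One has $\text{Aut}(G) = PGL(2,\bold F_7)$
[ATLAS], and the centralizer of $\alpha$ in this group is $P$.

In the geometry of curves, $G$ occurs as the automorphism group of Klein's
quartic
$$C_{168} = \{f = 0\} \subset \bold P^2, \qquad
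f := x_1x_2^3 + x_2x_3^3 + x_3x_1^3.$$
The automorphisms come from a subgroup $L_2(7) \subset SL(3,\bold C)$ which
fixes $f$. By a classical theorem of Klein and Hurwitz, every curve of genus
three with a faithful $G$-action is isomorphic to $C_{168}$ (see
[El, Sections 1 and 2]).

All K3 surfaces in this note are complex and projective. We write $\omega_X$
for a non-zero holomorphic $2$-form on a K3 surface $X$; automorphisms fixing
it are called {\it symplectic}. The group $G$ is one of the eleven maximal
groups in Mukai's classification of finite symplectic groups [Mu]. His example
is the smooth quartic
$$X_{168} = \{x_0^4 + f(x_1,x_2,x_3) = 0\} \subset \bold P^3.$$
Here $L_2(7)$ acts on $x_1,x_2,x_3$, and the group $\mu_4$ of fourth roots of
unity acts on $x_0$. Oguiso and Zhang showed that this extra symmetry determines
the surface. We give a new proof of their result.

\proclaim{Main Theorem (Oguiso--Zhang [OZ])} Let $X$ be a K3 surface and let
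$G \subset \tilde G \subset \text{\rm Aut}(X)$, with $\tilde G$ finite. Then:
\roster
\item $G$ is normal in $\tilde G$, and $\tilde G/G$ is cyclic of order $1$, $2$
or $4$;
\item if the order is $4$, there is an isomorphism $X \simeq X_{168}$ which
carries $\tilde G$ onto $L_2(7) \times \mu_4$.
\endroster
\endproclaim

This statement includes the exclusion of order $3$, which is obtained separately
in [OZ, Added in Proof, Proposition 1].

We know of three earlier approaches. Oguiso and Zhang compute the discriminant
of $H^2(X,\bold Z)^G$ by means of Niemeier lattices and the Golay code. They
then find the quartic model using results of Shioda--Inose, Vinberg, Saint-Donat
and Edge. Frantzen and Huckleberry ([FH], see also [Fr1,2]) divide $X$ by an
antisymplectic involution, follow the branch curves through an equivariant Mori
reduction, and examine the resulting del Pezzo surfaces. Brandhorst and
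Hashimoto [BH] classify the extensions of all eleven groups, using Hashimoto's
classification of the invariant lattices, the Torelli theorem and machine
computation. All three approaches rely on Mukai's classification.

Our proof rests on a numerical coincidence. The $G$-orbit of a fixed point of
$\alpha$ has $168/7 = 24$ points, and $24$ is also the sum of the Betti numbers
of $X$. By Smith's inequality, a non-symplectic automorphism of prime power
order cannot have so many isolated fixed points. If it commutes with $G$ and
fixes these points, it must therefore fix a curve through each of them
({\bf Key Lemma}). When $|\tilde G/G| \geq 3$, this fact splits the extension
and produces Klein's curve inside $X$, and the equation of $X$ can be read off
from that of the curve. One argument thus covers all orders $\geq 3$ and proves
both assertions. It needs no lattice theory, Torelli theorem or Mori theory.

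The idea of studying the fixed curve through the three fixed points of $\alpha$
is due to Frantzen and Huckleberry [FH], who apply it to an involution. The use
of $\text{Aut}(G)$ to find elements commuting with $G$ is already in [OZ], and
Smith theory is a familiar tool for non-symplectic automorphisms (see for
instance [AST]). What we add is its application to the orbit of $24$ points, and
the resulting direct construction of the quartic.

Section 1 collects the tools and Section 2 contains the proof. From Mukai's
classification we need only the maximality of $G$. Section 3 proves this
directly, and may be skipped by a reader who is content to quote [Mu].

\head 1. The Fixed Point Theorems \endhead

Let $X$ be a K3 surface. Its cohomology $H^*(X,\bold Z)$ is free of rank $24$
and lies in even degrees. Define a character $\chi$ of $\text{Aut}(X)$ by
$g^*\omega_X = \chi(g)\omega_X$. We write $e(Y)$ for the Euler number of a space
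$Y$ and $b(Y)$ for the sum of its Betti numbers.

\definition{(1.1)} A finite group of automorphisms fixing a point $p$ acts
linearly in suitable local coordinates. It therefore embeds in $GL(T_pX)$, where
$\chi$ becomes the determinant. In particular, if $g \neq 1$ has finite order,
its fixed locus $X^g$ is a finite disjoint union of points and smooth curves.
The Lefschetz formula says that $e(X^g)$ is the trace of $g^*$ on
$H^*(X,\bold C)$. Hence every finite group $A \subset \text{Aut}(X)$ satisfies
$$\sum_{g \in A} e(X^g) = |A| \cdot \dim H^*(X,\bold C)^A. \tag{$*$}$$
\enddefinition

\proclaim{Theorem (1.2) (Smith's inequality) [Br, Chapter III]} Let $\ell$ be a
prime and let $g$ be a diffeomorphism of a compact manifold $M$ whose order is a
power of $\ell$. Then
$$\dim H^*(M^g,\bold F_\ell) \leq \dim H^*(M,\bold F_\ell).$$
In particular, $b(X^g) \leq 24$ for every $g \in \text{\rm Aut}(X)$ of prime
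power order. \qed
\endproclaim

\proclaim{Theorem (1.3) ([Ni]; see also [Hu, Chapter 15])} A symplectic
automorphism of finite order has order at most $8$. If its order is
$2,3,4,5,6,7,8$, then it has exactly $8,6,4,4,2,3,2$ fixed points respectively.
\qed
\endproclaim

\proclaim{Lemma (1.4)} Let $K$ be a finite group of symplectic automorphisms of
$X$ containing $G$. Then the stabilizer in $K$ of each of the three points of
$X^\alpha$ is $P$. These points are permuted cyclically by $\beta$, and the
normalizer $N_K(P)$ has order $21$.
\endproclaim

\demo{Proof} The stabilizer is a finite subgroup of $SL(2,\bold C)$. It does not
contain $-1$, since $-\alpha$ would have order $14$. So it has odd order and is
cyclic, and by (1.3) it equals $P$. Thus $N_K(P)/P$ acts freely on the three
points. This group contains the class of $\beta$, of order $3$, and the other
assertions follow. \qed
\enddemo

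\proclaim{Theorem (1.5) [Mu]} A finite group $K$ of symplectic automorphisms of
$X$ which contains $G$ is equal to $G$.
\endproclaim

See Section 3 for a direct proof.

\head 2. Proof of the main Theorem \endhead

Since $G$ is perfect, $\chi$ is trivial on $G$. By (1.5), $G$ is the kernel of
$\chi$ on $\tilde G$. So $G$ is normal and $\tilde G/G$ is cyclic, of order $I$
say. We assume that $I \geq 3$. We have to show that $I = 4$ and to identify the
pair $(X,\tilde G)$.

Fix a point $p \in X^\alpha$. By (1.4), its orbit $Gp$ has $24$ points. Let
$S \subset GL(T_pX)$ be the stabilizer of $p$ in $\tilde G$, and set
$$Z := \{z \in S \mid zg = gz \text{ for all } g \in G\}.$$
This is a normal subgroup of $S$. As $G$ has trivial centre,
$Z \cap G = \{1\}$. Hence $\chi = \det$ is injective on $Z$.

\proclaim{Key Lemma} Let $\tau \neq 1$ be an element of $Z$ of prime power
order. Then the component of $X^\tau$ through $p$ is a curve. In particular, the
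eigenvalues of $\tau$ on $T_pX$ are $1$ and $\chi(\tau) \neq 1$.
\endproclaim

\demo{Proof} Suppose that $p$ is isolated in $X^\tau$. Since $G$ preserves
$X^\tau$, all $24$ points of $Gp$ are isolated points of $X^\tau$. By (1.2)
there is no other component, so $e(X^\tau) = 24$. Thus $\tau^*$ is an operator
of finite order with trace $24$ on the $24$-dimensional space $H^*(X,\bold C)$.
It is therefore the identity, which contradicts $\chi(\tau) \neq 1$. \qed
\enddemo

\proclaim{Claim (2.1)} $\tilde G = G \times Z$. \endproclaim

\demo{Proof} For $g \in \tilde G$, the point $g(p)$ is fixed by the Sylow
subgroup $gPg^{-1}$ of $G$. So an element of $G$ moves it into $X^\alpha$, and a
power of $\beta$ then moves it to $p$. Hence $\tilde G = GS$. As $S \cap G = P$,
the group $S$ normalizes $P$ and has order $7I$.

Choose a basis of $T_pX$ in which $\alpha = \text{diag}(\zeta,\zeta^{-1})$, with
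$\zeta$ a primitive seventh root of unity. Then $S$ permutes the two axes. The
centralizer $D$ of $\alpha$ in $S$ consists of the diagonal elements and has
index at most $2$. Since the centralizer of $\alpha$ in $\text{Aut}(G)$ is $P$,
each element of $D$ acts on $G$ as conjugation by a power of $\alpha$. Thus
$D = P \times Z$, and $|Z| \geq I/2 > 1$.

Take $z \in Z$ of prime order. By the Key Lemma its two diagonal entries are
distinct. Conjugation by an element of $S \setminus D$ would interchange them
and give a second element of $Z$ with the same determinant. This is impossible,
so $S = P \times Z$ and $\tilde G = G \times Z$. \qed
\enddemo

Thus $Z$ is cyclic of order $I$. Let $n \geq 3$ be {\it any} prime power
dividing $I$; there is one because $I \geq 3$. Choose $\tau \in Z$ of order $n$,
so that $a := \chi(\tau)$ is a primitive $n$-th root of unity. Let $C$ be the
component of $X^\tau$ through $p$. By the Key Lemma it is a smooth curve.

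\proclaim{Claim (2.2)} The group $G$ preserves $C$ and acts faithfully on it.
The curve $C$ has genus $3$, and $C/P$ is rational.
\endproclaim

\demo{Proof} The group $G$ permutes the components of $X^\tau$, so for $g \in G$
the curve $g(C)$ is either equal to $C$ or disjoint from it. In particular
$\alpha(C) = C$, and $\alpha$ acts non-trivially on $C$ because $X^\alpha$ is
finite.

The cyclic covering $C \to C/P$ cannot have exactly one branch point, since a
loop around the only puncture of a compact Riemann surface is a product of
commutators. So $C$ contains a second point of $X^\alpha$, which is
$\beta^{\pm1}(p)$ by (1.4). It follows that $\beta(C) = C$ and that $C$ contains
all three points. If $q$ and $h$ are the genera of $C$ and $C/P$, the Hurwitz
formula gives $2q-2 = 7(2h-2) + 3 \cdot 6$, that is,
$$q = 7h+3.$$
In particular $(C^2) = 2q-2 > 0$. By the Hodge index theorem, two curves of
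positive self-intersection meet. Hence $g(C) = C$ for all $g \in G$. The action
on $C$ is non-trivial, so it is faithful.

For $0 < j < n$, the curve $C$ is a component of $X^{\tau^j}$. By (1.2),
$$e(X^{\tau^j}) = b(X^{\tau^j}) - 2b_1(X^{\tau^j}) \leq 24 - 4q.$$
Now $(*)$ for $A = \langle\tau\rangle$ gives $0 \leq 24 + (n-1)(24-4q)$. As
$n \geq 3$, this forces $q \leq 9$. Hence $h = 0$ and $q = 3$. \qed
\enddemo

\proclaim{Claim (2.3)} One has $n = 4$, and there is an isomorphism
$X \simeq X_{168}$ which carries $G \times \langle\tau\rangle$ onto
$L_2(7) \times \mu_4$.
\endproclaim

\demo{Proof} Let $\Cal L := \Omega_X^2(C)$ be the sheaf of $2$-forms with at
most a simple pole along $C$. The group $G \times \langle\tau\rangle$ acts on it
by pull-back. The residue identifies $\Cal L|_C$ equivariantly with
$\Omega_C^1$, so $\tau$ acts trivially on $\Cal L|_C$. Write $x_0$ for
$\omega_X$ regarded as a section of $\Cal L$. This section has divisor $C$, is
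fixed by $G$, and satisfies $\tau^*x_0 = ax_0$. Since $H^1(X,\Omega_X^2) = 0$,
we have an exact sequence
$$0 \to \bold C x_0 \to H^0(X,\Cal L) \to H^0(C,\Omega_C^1) \to 0.$$
Hence $H^0(X,\Cal L) = \bold C x_0 \oplus W$, where the space $W$ of
$\tau$-invariant sections is $G$-stable and maps isomorphically onto
$H^0(C,\Omega_C^1)$. As $C/P$ is rational, $W^G = 0$. So the only $G$-invariant
sections of $\Cal L$ are the multiples of $x_0$.

By (2.2) and the theorem of Klein and Hurwitz, the canonical model of $C$ is
$C_{168}$. Choose a basis $x_1,x_2,x_3$ of $W$ which embeds $C$ as
$\{f = 0\}$. In these coordinates, the matrix group given by $G$ agrees with
$L_2(7) \subset SL(3,\bold C)$ up to scalars. Both groups are generated by their
commutators, so they are equal. Consequently the section
$$s := f(x_1,x_2,x_3) \in H^0(X,\Cal L^{\otimes 4})$$
is invariant under $G \times \langle\tau\rangle$ and vanishes on $C$. It is not
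zero, for otherwise $[x_1:x_2:x_3]$ would be a dominant rational map from $X$ to
$C_{168}$, and $X$ would carry a non-zero holomorphic $1$-form.

Write $s = x_0^k s'$, where $k \geq 1$ and $s'$ is a section of
$\Cal L^{\otimes(4-k)}$ with $s'|_C \neq 0$. Then $\tau^*s' = a^{-k}s'$, and
restriction to $C$ gives $a^k = 1$. So $n$ divides $k$, and $k \geq 3$. Thus
$s/x_0^3$ is a $G$-invariant holomorphic section of $\Cal L$. We conclude that
$s = cx_0^4$ with $c \in \bold C^\times$. Hence $k = 4$ and $n = 4$. After
rescaling $x_0$, we have
$$x_0^4 + f(x_1,x_2,x_3) = 0.$$

The section $x_0$ vanishes only on $C$, where $x_1,x_2,x_3$ have no common zero.
So $\Phi := [x_0:x_1:x_2:x_3]$ is a morphism from $X$ to $X_{168}$. It is
birational because $(\Cal L^2) = (C^2) = 4 = \deg X_{168}$. Since $X_{168}$ is
smooth and $X$ contains no $(-1)$-curve, $\Phi$ is an isomorphism. By
construction it carries $G$ onto $L_2(7)$ and $\langle\tau\rangle$ onto $\mu_4$.
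\qed
\enddemo

By (2.3), the only prime power $\geq 3$ dividing $I$ is $4$. Hence $I = 4$, and
$\tilde G = G \times \langle\tau\rangle$ by (2.1). Together with (2.3), this
proves the main Theorem. \qed

\remark{Remark (2.4)} The hypothesis $n \geq 3$ is needed in (2.2). For $n = 2$
the inequality there also allows $q = 10$. This value is attained by the double
plane branched along the Hessian sextic of $C_{168}$, which is discussed in [OZ]
and [FH].
\endremark

\head 3. Proof of Theorem (1.5) \endhead

We combine Mukai's averaging of fixed point numbers [Mu] with a count of
exceptional curves as in Xiao [Xi], and with the kind of estimate for
involutions introduced by Brauer and Fowler [BF]. Section 2 is not used.

Put $N := |K| = 168m$, and let $u_d$ be the proportion of elements of order $d$
in $K$. By (1.4), $|N_K(P)| = 21$, so $P$ is a Sylow subgroup of $K$ with $8m$
conjugates. Hence
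$$m \equiv 1 \pmod 7, \qquad u_7 = 2/7.$$
The group $K$ fixes $H^0$, $H^4$, $\omega_X$, $\overline\omega_X$ and an ample
class. So $\dim H^*(X,\bold C)^K \geq 5$, and $(*)$ and (1.3) give
$$1 \leq \frac1N \sum_{g \in K} \bigl(e(X^g) - 4\bigr)
\leq 20u_1 + 4u_2 + 2u_3 - \frac27. \tag{$**$}$$

\proclaim{Claim (3.1)} A Sylow $3$-subgroup $Q$ of $K$ has order $3$ or $9$, and
$2u_3 \leq 1 - 1/|Q|$.
\endproclaim

\demo{Proof} By $(*)$ and (1.3), $|Q|$ divides $24 + 6(|Q|-1)$, hence divides
$18$. In particular $Q$ is abelian. If $N_K(Q) = Q$, then Burnside's transfer
theorem gives a homomorphism $K \to Q$ whose kernel has order prime to $3$. This
is impossible, since the kernel contains the perfect group $G$. So $Q$ has at
most $N/(2|Q|)$ conjugates, each with $|Q|-1$ elements of order $3$. \qed
\enddemo

\proclaim{Claim (3.2)} $u_1 + u_2 \leq \sqrt{20/N}$. \endproclaim

\demo{Proof} The minimal resolution of $X/K$ is a K3 surface (see [Xi]). Its
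intersection form has signature $(3,19)$, so there are at most $19$ exceptional
curves. The number of exceptional curves over a point with stabilizer
$\Gamma \subset SL(2,\bold C)$ equals the number of non-trivial conjugacy
classes of $\Gamma$ [Mc]. By (1.3), every element of $K$ has a fixed point, so
it is conjugate into one of these stabilizers. Thus $K$ has at most $20$
conjugacy classes.

By the Frobenius--Schur formula [Is, Chapter 4], the number of solutions of
$g^2 = 1$ in $K$ is at most the sum of the degrees of the irreducible
characters. There are at most $20$ such degrees and their squares add up to $N$,
so their sum is at most $\sqrt{20N}$. \qed
\enddemo

Substituting (3.1), (3.2) and $u_1 = 1/N$ into $(**)$, we obtain
$$\frac27 + \frac1{|Q|} \leq \frac{16}N + 4\sqrt{\frac{20}N}.$$
If $m = 8$, then $N = 1344$ and $|Q| = 3$. The left side exceeds $0.6$ and the
right side is less than $0.51$. If $m \geq 15$, then $N \geq 2520$. The left
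side exceeds $0.39$ and the right side is less than $0.37$. Both cases are
impossible, so $m = 1$ and $K = G$. \qed

\head References \endhead

\par\noindent
[AST] M. Artebani, A. Sarti and S. Taki, K3 surfaces with non-symplectic
automorphisms of prime order, Math. Z. {\bf 268} (2011) 507--533.

\par\noindent
[ATLAS] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson,
Atlas of finite groups, Clarendon Press, Oxford (1985).

\par\noindent
[BF] R. Brauer and K. A. Fowler, On groups of even order, Ann. of Math. {\bf 62}
(1955) 565--583.

\par\noindent
[BH] S. Brandhorst and K. Hashimoto, Extensions of maximal symplectic actions on
K3 surfaces, Ann. H. Lebesgue {\bf 4} (2021) 785--809.

\par\noindent
[Br] G. E. Bredon, Introduction to compact transformation groups, Academic
Press, New York (1972).

\par\noindent
[El] N. D. Elkies, The Klein quartic in number theory, in: The eightfold way,
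MSRI Publ. {\bf 35}, Cambridge Univ. Press (1999) 51--101.

\par\noindent
[FH] K. Frantzen and A. Huckleberry, K3-surfaces with special symmetry: an
example of classification by Mori-reduction, arXiv:0802.2481 (2008).

\par\noindent
[Fr1] K. Frantzen, K3-surfaces with special symmetry, thesis,
Ruhr-Universit\"at Bochum, arXiv:0902.3761.

\par\noindent
[Fr2] K. Frantzen, Classification of K3-surfaces with involution and maximal
symplectic symmetry, arXiv:0906.1867 (2009).

\par\noindent
[Hu] D. Huybrechts, Lectures on K3 surfaces, Cambridge Univ. Press (2016).

\par\noindent
[Is] I. M. Isaacs, Character theory of finite groups, Academic Press, New York
(1976).

\par\noindent
[Mc] J. McKay, Graphs, singularities, and finite groups, Proc. Sympos. Pure
Math. {\bf 37} (1980) 183--186.

\par\noindent
[Mu] S. Mukai, Finite groups of automorphisms of K3 surfaces and the Mathieu
group, Invent. Math. {\bf 94} (1988) 183--221.

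\par\noindent
[Ni] V. V. Nikulin, Finite automorphism groups of K\"ahler K3 surfaces, Trans.
Moscow Math. Soc. {\bf 38} (1980) 71--135.

\par\noindent
[OZ] K. Oguiso and D.-Q. Zhang, The simple group of order 168 and K3 surfaces,
in: Complex geometry, Springer, Berlin (2002) 165--184; arXiv:math/0011259.

\par\noindent
[Xi] G. Xiao, Galois covers between K3 surfaces, Ann. Inst. Fourier {\bf 46}
(1996) 73--88.

\enddocument
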